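\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\J}{\mathbf J}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Uniform asymptotics for catalytic systems]{Uniform bivariate asymptotics for positive systems with one catalytic variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider strongly connected systems of positive polynomial equations of any order with one catalytic variable $u$. The known universality theorems describe the coefficients $[z^nu^p]M(z,u)$ of the solution for fixed $p$. We prove one asymptotic formula that is uniform in $p$. The coefficients vanish for $p>\gamma n+O(1)$, where $\gamma$ is a constant, and the formula holds for all $0\le p\le\gamma n-n^{1-\delta}$. For $p/n$ away from $\gamma$ its subexponential factor has order $(p+1)n^{-3/2}$ for linear systems and $(p+1)^{1/2}n^{-5/2}$ for non-linear systems. We also show that $\delta>0$ cannot be chosen independently of the system.
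\end{abstract}

\maketitle

\section{Introduction}

Recursive decompositions of lattice paths, planar maps and parked trees usually close only after a second parameter has been recorded. The variable $u$ that marks it is called \emph{catalytic}, and the generating function satisfies an equation of the form
\begin{equation}\label{eq:main}
M(z,u)=zQ\bigl(z,u,M,\Delta M,\dots,\Delta^kM\bigr),\qquad \Delta f(u)=\frac{f(u)-f(0)}u .
\end{equation}
If $Q$ is a polynomial, then $M$ is algebraic by a theorem of Bousquet-M\'elou and Jehanne \cite{BMJ}. The same holds for systems, in which $M$ and $Q$ are vectors \cite[Theorem~1]{NY}.

For instance, planar quadrangulations with $n$ edges and a boundary of length $2p+2$ are counted by the solution of
\begin{equation}\label{eq:quad}
M=z\bigl((1+uM)^2+\Delta M\bigr).
\end{equation}
If $f=(n-p-1)/2$ is a non-negative integer, a classical formula (see \cite{BG}) gives
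\begin{equation}\label{eq:quadcoef}
[z^nu^p]M=(p+1)\binom{2p+2}{p+1}\,\frac{3^f}{n(n+1)}\binom{n+1}{f}.
\end{equation}
By Stirling's formula the exponent $n^{-5/2}$ of map enumeration is present not only for fixed $p$. It persists as long as $p/n$ stays away from $1$, accompanied by a sequence of order $\sqrt p$, an analytic function of $p/n$ and an exponential factor.

For fixed $p$ the exponent is known to be universal when $Q$ has non-negative coefficients. Drmota, Noy and Yu \cite{DNY} showed for $k=1$ that it is $n^{-3/2}$ for linear and $n^{-5/2}$ for non-linear equations; see also Schaeffer \cite{S}. Drmota and Hainzl \cite{DH} treated $k=2$ and $p\in\{0,1\}$, in the non-linear case under an additional condition $T\neq0$, and conjectured the result for all $k$. Contat and Curien \cite{CC} proved the conjecture for one non-linear aperiodic equation. They also determined the behaviour of $[u^p]M(z,u)$ as $p\to\infty$ for fixed positive $z$. Banderier and Drmota \cite{BD} settled linear systems for fixed $p$ and left non-linear systems open.

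When $n$ and $p$ both grow, results for non-linear equations concern explicitly solvable models. The closest one is due to Chen \cite{C}, who treated the window $p\asymp\sqrt n$ for a family of equations of order one. In the linear case the question is related to local limit theorems for random walks conditioned to stay positive, see \cite{VW}.

In this paper we show that the shape of \eqref{eq:quadcoef} is universal. We obtain a formula for all strongly connected positive systems that covers, with one error term, fixed $p$, the window $p\asymp\sqrt n$, and moderate and large deviations. The main point is that the singular curve of $M$ passes analytically through the critical point, and that the coefficients become ordinary saddle point integrals when the singularity in $u$ is used as the variable of integration. The Markov chain in Lemma~\ref{le:max} is a multitype version of the random walk that underlies \cite{CC}. Differentiating in $z$ to turn a singularity of type $3/2$ into a square root is an idea from \cite{DNY,S}. For $p$ proportional to $n$ we follow the local limit method of \cite{GR}.

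\section{Main results}

Let $Q=(Q_1,\dots,Q_r)$ be polynomials with non-negative coefficients, and let $M=(M_1,\dots,M_r)$ be the unique power series solution of \eqref{eq:main}. The system is \emph{linear} if $Q$ has degree at most one in $(M,\Delta M,\dots,\Delta^kM)$. For $x=(a,p)$ we put $M_x(z)=[u^p]M_a(z,u)$, and we call $a$ the \emph{type} and $p$ the \emph{level} of $x$. Comparing coefficients of $u$ in \eqref{eq:main} gives an infinite system for the $M_x$.

\begin{definition}
The \emph{dependency graph} has an edge $y\to x$ if $M_y$ occurs in the equation for $M_x$. The system is \emph{admissible} if this graph is strongly connected and no $M_x$ vanishes identically.
\end{definition}

The second condition excludes equations such as $M=z(1+u^2M^2+\Delta^2M)$, whose solution is even in $u$. We first describe the exponential growth.

\begin{proposition}\label{pr:zeta}
For an admissible system and $w>0$, the series $M_a(z,w)$ have a common radius of convergence $\zeta(w)$. There are $z_0,u_0>0$ such that $\zeta=z_0$ on $(0,u_0]$. The restriction of $\zeta$ to $[u_0,\infty)$ is analytic, also at $u_0$, and
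\[
\alpha(w)=-\frac{w\zeta'(w)}{\zeta(w)},\qquad V(w)=w\alpha'(w)
\]
satisfy $\alpha(u_0)=0$ and $V>0$ on $[u_0,\infty)$. The limit $\gamma=\lim_{w\to\infty}\alpha(w)$ is finite, and $[z^nu^p]M_a=0$ for $p>\gamma n+O(1)$.
\end{proposition}

Hence for $0\le p<\gamma n$ there is a unique $w_*\ge u_0$ with $\alpha(w_*)=p/n$.

\begin{theorem}\label{Th1}
Let \eqref{eq:main} be an admissible linear system. Then every $M_x(z)$ has a square root singularity at $z_0$. There are integers $d,L\ge1$ and $\kappa$, and non-empty sets $E_a\subseteq\mathbb Z/d\mathbb Z$, such that $[z^nu^p]M_a=0$ if $n-\kappa p\notin E_a$. If $n-\kappa p\equiv j\in E_a$, then
\[
[z^nu^p]M_a=C_{a,j}(w_*)\,H_{a,p}\,n^{-3/2}\,\zeta(w_*)^{-n}w_*^{-p}\left(1+O\left(\frac1{n(\gamma-p/n)^L}\right)\right),
\]
uniformly for all $0\le p<\gamma n$ with $n(\gamma-p/n)^L\ge1$. The functions $C_{a,j}$ are positive, analytic and algebraic on $[u_0,\infty)$. The numbers $H_{a,p}$ are positive, and $H_{a,p}=p+O(1)$.
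\end{theorem}

\begin{theorem}\label{Th2}
Let \eqref{eq:main} be an admissible non-linear system. Then every $M_x(z)$ has a singularity of type $3/2$ at $z_0$. There are integers $d,L\ge1$, $\kappa$ and $e_a$ such that $[z^nu^p]M_a=0$ if $n-\kappa p\not\equiv e_a\bmod d$. If $n-\kappa p\equiv e_a\bmod d$, then
\begin{equation}\label{eq:Th2}
[z^nu^p]M_a=C_a(w_*)\,H_{a,p}\,n^{-5/2}\,\zeta(w_*)^{-n}w_*^{-p}\left(1+O\left(\frac1{n(\gamma-p/n)^L}\right)\right),
\end{equation}
uniformly for all $0\le p<\gamma n$ with $n(\gamma-p/n)^L\ge1$. The functions $C_a$ are positive, analytic and algebraic on $[u_0,\infty)$. The numbers $H_{a,p}$ are positive, and $H_{a,p}=p^{1/2}+O(p^{-1/2})$ as $p\to\infty$.
\end{theorem}

For $p\le(\gamma-\varepsilon)n$ the relative error is $O(1/n)$, and
\begin{equation}\label{eq:gauss}
\zeta(w_*)^{-n}w_*^{-p}=z_0^{-n}u_0^{-p}\exp\left(-\frac{p^2}{2V(u_0)n}+O\left(\frac{p^3}{n^2}\right)\right).
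\end{equation}
Taking $r=1$, $k=2$ and $p\le1$ gives the first two theorems of \cite{DH}, without the condition $T\ne0$.

The relative error tends to zero for $p\le\gamma n-n^{1-\delta}$ if $\delta<1/L$. We give no formula for the remaining values of $p$. The next statement shows that a restriction of this form cannot be avoided, even for one equation of order one.

\begin{proposition}\label{pr:sharp}
For every $\delta>0$ there is an admissible non-linear equation with $k=d=1$ such that the ratio of $[z^nu^p]M$ to the main term of \eqref{eq:Th2} does not tend to $1$ uniformly for $p\le\gamma n-n^{1-\delta}$.
\end{proposition}

Uniformity allows us to sum over $p$. This yields the asymptotics of $M(z,u)$ at every $u>0$ and the limit law of the catalytic parameter. From now on we put
\[
\nu=1\ \text{ for linear systems},\qquad \nu=2\ \text{ for non-linear systems}.
\]

\begin{theorem}\label{Th3}
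Let \eqref{eq:main} be admissible with $d=1$, and fix $a$ and $u>0$. Let $X_n$ take the value $p$ with probability proportional to $u^p[z^n]M_{(a,p)}(z)$. Then $[z^n]M_a(z,u)\sim c\,n^{-\theta}\zeta(u)^{-n}$ for some $c>0$, where the following holds.
\begin{enumerate}
\item If $u<u_0$, then $\theta=\nu+\frac12$, and $X_n$ converges to the law proportional to $H_{a,p}(u/u_0)^p$.
\item If $u=u_0$, then $\theta=\nu-\frac1{2\nu}$, and $X_n^2/(2V(u_0)n)$ converges to the Gamma law with parameter $\frac12+\frac1{2\nu}$.
\item If $u>u_0$, then $\theta=\nu-\frac1\nu$, and $(X_n-\alpha(u)n)/\sqrt n\to N(0,V(u))$.
\end{enumerate}
\end{theorem}

Thus the exponents are $5/2,\,7/4,\,3/2$ for non-linear systems and $3/2,\,1/2,\,0$ for linear ones.

\section{The curve equation}

Throughout, $c,C,\varepsilon$ denote positive constants that may change from line to line, and $\preceq$ compares series coefficientwise.

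\subsection{The linearised system}
Put $R=zQ$. Let $R_j(z,u)$ be the Jacobian matrix of $R$ with respect to the argument $\Delta^jM$, evaluated at the solution, and set
\[
\J f=\sum_{j=0}^kR_j\Delta^jf,\qquad S=\sum_{j=0}^ku^{-j}R_j .
\]
We identify a vector $f$ of series in $u$ with its coefficients $f_x$. For $x=(a,p)$ and $y=(b,q)$,
\[
\J_{xy}(z)=\sum_{j\le\min(q,k)}[u^{p-q+j}](R_j)_{ab}\ \preceq\ [u^{p-q}]S_{ab},
\]
with equality for $q\ge k$. This entry is non-zero exactly if $y\to x$ is an edge, and it does not decrease when $p$ and $q$ both increase by one. Euler's identity gives $\J M\preceq(\deg Q)M$. Following a path from $(b,q)$ to $(a,p)$ and its translates, we find $c>0$ and $n\ge1$ with
\begin{equation}\label{eq:compare}
M_{(a,p+t)}\succeq cz^nM_{(b,q+t)}\qquad\text{for all }t\ge0 .
\end{equation}
So all components of $M$ converge at the same positive points, and no $M_x$ is a monomial.

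For an unknown vector $f$ let $m=m(f)$ collect its coefficients of level less than $k$. For $u\ne0$ the system $f=R(z,u,f,\dots,\Delta^kf)$ becomes
\begin{equation}\label{eq:F}
Y=F(z,u,Y,m),\qquad Y=f(u),
\end{equation}
where $F$ is a polynomial in $z,u^{\pm1},Y,m$. Along the solution $M$ we have $F_Y=S$.

Let $\Gamma$ be the graph on the types that has, for each monomial $z^nu^s$ of $S_{ab}$, an edge $b\to a$ with label $(n,s)$, weighted by its coefficient. It is strongly connected. Writing $*$ for the types other than $1$, let
\[
\Pi(z,u)=S_{11}+S_{1*}(I-S_{**})^{-1}S_{*1}=\sum_{n,s}\pi_{n,s}z^nu^s
\]
be the generating function of the walks in $\Gamma$ that start at $1$ and end at their first return. At positive points we evaluate $\Pi$ in $[0,\infty]$. We call $\Pi=1$ the \emph{curve equation}; for $r=1$ it is the equation of that name in \cite{DH}. Put $v=(1,(I-S_{**})^{-1}S_{*1})^T$ and $\ell=(1,S_{1*}(I-S_{**})^{-1})$. Then
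\begin{equation}\label{eq:block}
(I-S)^{-1}=\frac{v\ell}{1-\Pi}+\begin{pmatrix}0&0\\0&(I-S_{**})^{-1}\end{pmatrix}.
\end{equation}
By Perron--Frobenius theory, $\Pi-1$ has the sign of $\lambda-1$, where $\lambda$ is the spectral radius of $S(z,u)$. If $\Pi\le1$, then $S_{**}$ has spectral radius less than $1$, and $v,\ell$ are positive with $Sv\le v$ and $\ell S\le\ell$. Equality holds if $\Pi=1$.

The dependency graph contains paths from $(1,0)$ to $(1,1)$ and back. Hence $\Pi$ has monomials with $s>0$ and with $s<0$, and its support generates a lattice
\[
\Lambda=\{(n,s):n\equiv\kappa s\bmod d\}.
\]
This defines $d$ and $\kappa$. It also shows that $\Pi$ is strictly convex in $(\log z,\log u)$ where it is finite. If $\Pi(z,u)\le1$, then
\begin{equation}\label{eq:torus}
\operatorname{Re}\bigl(1-\Pi(ze^{\ii\varphi},ue^{\ii\psi})\bigr)\ge\sum\pi_{n,s}z^nu^s\bigl(1-\cos(n\varphi+s\psi)\bigr).
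\end{equation}
So on this torus $I-S$ is invertible, except possibly at the $d$ \emph{special points} $(\omega z,\omega^{-\kappa}u)$ with $\omega^d=1$.

In the non-linear case some entry of $S$ dominates a monomial times some $\Delta^jM_b$. By \eqref{eq:compare}, for every $a$ there are $c,n,s$ with
\begin{equation}\label{eq:nonlin}
\Pi\succeq cz^nu^sM_a .
\end{equation}
Thus $M$ is finite wherever $\Pi$ is, and each $M_a$ is supported on one coset of $\Lambda$.

In the linear case $M=\sum_{t\ge0}\J^tP$ with $P=R(z,u,0)$. Let $\epsilon_a=n-\kappa s$, where $(n,s)$ is the total label of some walk from $1$ to $a$. Every edge $b\to a$ has $n-\kappa s\equiv\epsilon_a-\epsilon_b\bmod d$. Hence $\J$ preserves the residue $n-\kappa p-\epsilon_a$ of a monomial $z^nu^p$ in component $a$. We split $P$ according to this residue. Each non-zero part defines an admissible system with the same $\J$, and these parts give the sets $E_a$. It suffices to treat one part. \emph{So in both cases we may assume that each $M_a$ is supported on one coset of $\Lambda$.}

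Let $W_\rho$ be the Banach space of vectors with $\sum_x|f_x|\rho^p<\infty$. For $|z'|\le z$, the vector of the componentwise norms of $\J(z')f$ in $W_u$ is at most $S(z,u)$ times that of $f$. Hence $\J(z')$ has spectral radius at most $\lambda(z,u)$ on $W_u$.

If $\Pi(z,u)\le1$, put $\xi_x=v_au^{-p}$ and $\eta_x=\ell_au^p$. Then $\J\xi\le\xi$ and $\eta\J\le\eta$. Neither is an equality, because $S$ contains positive and negative powers of $u$, and some of these are lost at level $0$.

\begin{lemma}\label{le:max}
Suppose that $\Pi(z,u)\le1$, and let $\J=\J(z)$.
\begin{enumerate}
\item[(i)] If $f$ is real, $f\ge\J f$ and $\liminf_{p\to\infty}f_xu^p\ge0$, then either $f=0$ or all $f_x>0$.
\item[(ii)] If $|f|\le\J|f|$ and $f_xu^p\to0$, then $f=0$. If a row vector satisfies $|\phi|\le|\phi|\J$ and $\phi_xu^{-p}\to0$, then $\phi=0$.
\item[(iii)] Suppose that $\Pi(z,u)=1$ and $\sum s\pi_{n,s}z^nu^s\in[0,\infty]$. Then $f=0$ is the only real $f\in W_u$ with $f\ge\J f$.
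\end{enumerate}
\end{lemma}

\begin{proof}
(i) If some $f_x\le0$, then $f_x/\xi_x$ attains a minimum $\mu\le0$. At a minimiser $x$,
\[
\mu\xi_x=f_x\ge(\J f)_x\ge\mu(\J\xi)_x\ge\mu\xi_x .
\]
So every predecessor of $x$ is a minimiser, too. By strong connectivity $f=\mu\xi$, and the condition at infinity forces $\mu=0$.

(ii) Apply (i) to $-|f|$. For row vectors use $\eta$ in place of $\xi$.

(iii) Suppose $f\ne0$, so that $f>0$ by (i). The vector $g=f-\J f\ge0$ is non-zero, since $\eta\J f<\eta f<\infty$. We have $f\ge\sum_t\J^tg$. By strong connectivity it follows that $\sum_t(\eta\J^t)_y<\infty$ for every $y$.

Consider the Markov chain $(a_t,p_t)$ that jumps from $(b,q)$ to $(a,q+s)$ with probability $\ell_au^s[u^s]S_{ab}/\ell_b$. From levels $q\ge k$ its transition probabilities are $\eta_x\J_{xy}/\eta_y$. Hence the first time $\tau$ with $p_\tau<k$ has finite mean from every starting point.

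The mean displacement between two visits to type $1$ is $\sum s\pi_{n,s}z^nu^s$, so the stationary drift $\mu$ is non-negative. If $\mu<\infty$, the Poisson equation for the finite chain $(a_t)$ gives a function $\chi$ such that $p_t+\chi(a_t)-\mu t$ is a martingale. Optional stopping yields $k>\mathbb E\,p_\tau\ge p_0-2\max|\chi|$, which is false for large $p_0$. If $\mu=\infty$, truncate the upward jumps so that the drift is finite and positive. This only decreases $\tau$, and the same contradiction follows.
\end{proof}

\subsection{The domain of convergence}

\begin{lemma}\label{le:domain}
The set $\{\Pi<1\}$ is open, and $M$ converges near each of its points. There are $z_0,u_0>0$ such that
\[
\{\Pi\le1\}=\{0<z\le z_0,\ u_-(z)\le u\le u_+(z)\}.
\]
Here $u_\pm$ are continuous, $u_\pm(z_0)=u_0$, and $u_-(z)<u_0<u_+(z)$ for $z<z_0$. We have $\Pi=1$ for $u=u_\pm(z)$ and $\Pi<1$ in between. The function $\log u_+$ is strictly decreasing and concave in $\log z$, and $u_+(z)\to\infty$ as $z\to0$. Finally, $M(z,u)=\infty$ for $u>u_+(z)$, and in the linear case also for $u=u_+(z)$.
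\end{lemma}

\begin{proof}
Let $\Pi(z,u)<1$. Then $I-\J(z)$ is invertible on $W_u$. In the linear case the first claim follows from the continuity of $\lambda$ and from $M=\sum\J^tP$.

In the non-linear case $M(z,\cdot)\in W_u$ by \eqref{eq:nonlin}, and $M(z',\cdot)\to M(z,\cdot)$ in $W_u$ as $z'\uparrow z$. The implicit function theorem in $W_u$ continues $M$ analytically to a neighbourhood of $z$. By Pringsheim's theorem $M(z',u)$ converges for some $z'>z$, and we may assume $\Pi(z',u)<1$. Now apply the implicit function theorem to \eqref{eq:F} at $(z',u)$. Pringsheim's theorem shows that $M(z',\cdot)$ converges beyond $u$. This proves the first claim.

For each $u$ and small $z$ the right side of \eqref{eq:main} is a contraction of the unit ball of $W_u$, and $\Pi(z,u)<1$. By Fatou's lemma $\{\Pi\le1\}$ is closed in $(0,\infty)^2$. Its part with $z\ge\varepsilon$ is compact, because $\Pi$ has monomials with $s>0$ and with $s<0$. Let $(z_0,u_0)$ be a point of it with maximal $z$. The description of the set and of $u_\pm$ now follows from strict convexity, strict monotonicity in $z$, and the openness of $\{\Pi<1\}$.

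For $z<z_0$, convexity shows that Lemma~\ref{le:max}(iii) applies at $(z,u_+(z))$. Suppose that $M(z,u')<\infty$ with $z\le z_0$ and $u'>u_+(z)$. Choose $z'<z$ with $u_+(z')<u'$. Then $f=\partial_zM(z',\cdot)$ is a non-zero element of $W_{u_+(z')}$ with $f=\J f+R_z\ge\J f$, a contradiction.

In the linear case Lemma~\ref{le:max}(iii) applies also at $(z_0,u_0)$, since $\Pi(z_0,\cdot)$ is analytic and minimal at $u_0$. Taking $f=M\ge\J M$ gives $M(z,u_+(z))=\infty$.
\end{proof}

So for $w>u_0$ the radius of convergence $\zeta(w)$ is the inverse function of $u_+$. From now on $\zeta$ denotes this function and its analytic continuation.

The operator $\J$ is a finite rank perturbation of the block Toeplitz operator with symbol $S$. We use the following standard fact \cite{GK}: \emph{if $S(z,\cdot)$ converges absolutely and $I-S$ is invertible on $|u|=\rho$, then $I-\J(z)$ is a Fredholm operator on $W_\rho$.}

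\begin{lemma}\label{le:fred}
\begin{enumerate}
\item[(i)] The map $z\mapsto M(z,\cdot)\in W_{u_0}$, $|z|<z_0$, continues analytically to every $z'$ with $|z'|=z_0$ and $(z'/z_0)^d\ne1$.
\item[(ii)] If $\rho<u_0$ and $I-S(z_0,u)$ is invertible on $|u|=\rho$, then $I-\J(z_0)$ is surjective on $W_\rho$ and has a finite-dimensional kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:torus}, $I-\J(z')$ is Fredholm on $W_{u_0}$. It is the limit of the invertible operators $I-t\J(z')$ as $t\uparrow1$, so its index is $0$. It is injective by Lemma~\ref{le:max}(ii), hence invertible. In the linear case we use $M=(I-\J)^{-1}P$. In the non-linear case $M(z',\cdot)\in W_{u_0}$, and the implicit function theorem applies.

(ii) The range is closed. A functional that annihilates it satisfies $\phi=\phi\J$ and $\phi_x=O(\rho^p)$. It vanishes by Lemma~\ref{le:max}(ii).
\end{proof}

The next two sections prove the following local description. It has the same form at $u_0$ as at the other points of the curve.

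\begin{proposition}\label{pr:local}
Let $w_1\ge u_0$. Then $\zeta$ is analytic at $w_1$ and $V(w_1)>0$, and $\zeta'(u_0)=0$. The functions $M(\zeta(w),u)$ and
\[
G(w,u)=-\frac{\partial}{\partial w}\Bigl((\partial_z^{\nu-1}M)(\zeta(w),u)\Bigr)
\]
continue analytically from real $w>u_0$ to complex $w$ near $w_1$ and $|u|<w_1+\varepsilon$, $u\notin w[1,\infty)$. Near $u=w$,
\begin{equation}\label{eq:G}
G(w,u)=g(w,u)+\beta(w,u)\,(1-u/w)^{-1-1/\nu},
\end{equation}
where $g,\beta$ are analytic at $(w_1,w_1)$ and all components of $\beta(w_1,w_1)$ are positive. Moreover, all coefficients of $G(u_0,u)$ are positive.
\end{proposition}

\section{Linear systems}

Here $\Pi$ is analytic near the curve, $\Pi_z>0$, and the Hessian of $\Pi$ in logarithmic coordinates is positive definite. This gives the claims on $\zeta$ and $V$. By \eqref{eq:F}, every solution $f\in W_\rho$ of the system equals $(I-S)^{-1}(P+F_m\,m(f))$. By \eqref{eq:block}, near a point of the curve,
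\begin{equation}\label{eq:pole}
f=\frac{v\,\phi}{1-\Pi}+\text{(analytic)},\qquad \phi=\ell\bigl(P+F_m\,m(f)\bigr).
\end{equation}
Choose $\rho<w_1$ close to $w_1$. By \eqref{eq:torus}, for $z$ near $\zeta(w_1)$ there are no poles in $\rho\le|u|<w_1+\varepsilon$ other than the zeros of $1-\Pi$ near $w_1$.

If $w_1>u_0$, then $m(M)$ is analytic at $z=\zeta(w_1)$, and $1-\Pi(\zeta(w),u)$ has a simple zero at $u=w$. Hence
\begin{equation}\label{eq:simple}
M(\zeta(w),u)=\frac{\beta_0(w,u)}{1-u/w}
\end{equation}
with $\beta_0$ analytic. The vector $\beta_0(w_1,w_1)$ is a multiple of $v$. It is positive, because $M$ has non-negative coefficients and diverges at $(\zeta(w_1),w_1)$ by Lemma~\ref{le:domain}. Differentiation gives \eqref{eq:G}.

Now let $w_1=u_0$. Then $1-\Pi(\zeta(w),u)$ is a unit times $(w-u)(u-\tilde w)$. Here $\tilde w$ is analytic in $w$, and $\tilde w=u_-(\zeta(w))$ for real $w>u_0$.

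\begin{lemma}\label{le:linker}
If $h\in W_\rho$, $h=\J(z_0)h$, and $\ell F_m\,m(h)=0$ at $(z_0,u_0)$, then $h=0$.
\end{lemma}

\begin{proof}
We may assume that $h$ is real. By \eqref{eq:pole} with $P=0$, it has at most a simple pole at $u_0$. So $g=\mu\xi-h\in W_{u_0}$ for some real $\mu$, and after changing the sign of $h$ we have $\mu\ge0$. Then $g\ge\J g$, and $g=0$ by Lemma~\ref{le:max}(iii). Since $\J\xi\ne\xi$, this forces $\mu=0$.
\end{proof}

So the kernel in Lemma~\ref{le:fred}(ii) has dimension at most one. For $z$ near $z_0$ the solutions in $W_\rho$ are therefore $f_0(z)+th(z)$, where $f_0$ and $h$ are analytic and $h(z)$ spans the kernel of $I-\J(z)$. (The term $th$ is absent if the kernel is trivial.)

For real $w>u_0$ the solution $M$ has no pole at $\tilde w$, so $\phi(\zeta(w),\tilde w)=0$. By Lemma~\ref{le:linker} this linear equation determines $t$ as an analytic function of $w$ near $u_0$. Thus $M(\zeta(w),\cdot)$ is analytic in $w$ at $u_0$. The equation $\phi(\zeta(w),\tilde w)=0$ persists for complex $w$, and we obtain \eqref{eq:simple} with $\beta_0(u_0,u_0)>0$ as before. This proves \eqref{eq:G}.

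Finally, $\zeta'(u_0)=0$ implies $G(u_0,\cdot)=\J(z_0)G(u_0,\cdot)$. By \eqref{eq:G} the coefficients of this vector are eventually positive, and by Lemma~\ref{le:max}(i) they are all positive. This proves Proposition~\ref{pr:local} for linear systems.

\section{Non-linear systems}

\subsection{A normal form}
Fix $w_1\ge u_0$ and $z_1=\zeta(w_1)$, where $\zeta(u_0)=z_0$. By \eqref{eq:nonlin}, $M(z_1,w_1)$ is finite. Near the corresponding solution of \eqref{eq:F} we solve the last $r-1$ equations for $Y_2,\dots,Y_r$. The first equation becomes $\Phi(z,u,m,Y_1)=0$, where $\Phi=F_1-Y_1$. We have
\[
\Phi_{Y_1}=\Pi-1,\qquad \Phi_{Y_1Y_1}=\ell\,F_{YY}(v,v),
\]
with $\Pi,v,\ell$ computed from the matrix $F_Y$. At the base point the first derivative is zero. The second is positive, since $Q$ is non-linear with non-negative coefficients and all $\Delta^jM$ are positive.

By the Morse lemma with parameters, $\Phi=X^2-D(z,u,m)$ for a real analytic coordinate $X$ that replaces $Y_1$ and increases with it. So the nearby solutions of \eqref{eq:F} are given by
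\begin{equation}\label{eq:normal}
Y=\mathcal Y(z,u,m,X),\qquad X^2=D(z,u,m),\qquad \Pi-1=X\cdot U.
\end{equation}
Here $\mathcal Y,D,U$ are analytic. At the base point $U>0$, and $\mathcal Y_X$ is a positive multiple of $v$.

For real $z\le z_0$ near $z_1$, the solution $M(z,u)$ stays in this chart for $w_1-\varepsilon\le u\le u_+(z)$. Indeed, it starts in the chart, it is continuous in $u$, and $X^2=D$ remains small.

\begin{lemma}\label{le:order}
The function $u\mapsto D(z_1,u,m(M(z_1,\cdot)))$ has a zero at $w_1$ of order $1$ if $w_1>u_0$, and of order $3$ if $w_1=u_0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the order. Then $|\Pi(z_1,u)-1|\asymp(w_1-u)^{\mu/2}$ as $u\uparrow w_1$. If $\mu$ were even, $M(z_1,\cdot)$ would be analytic at $w_1$, contrary to Lemma~\ref{le:domain} and Pringsheim's theorem. So $\mu$ is odd.

If $w_1>u_0$, convexity gives $1-\Pi\ge c(w_1-u)$, so $\mu=1$. If $w_1=u_0$, then $\Pi(z_0,\cdot)$ is minimal at $u_0$, and its second derivative in $\log u$ is bounded below by a positive constant. Hence $c(u_0-u)^2\le\Pi-1\le C(u_0-u)$, so $\mu=3$.
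\end{proof}

In particular $\sum s\pi_{n,s}z_0^nu_0^s=0$, so Lemma~\ref{le:max}(iii) applies at $(z_0,u_0)$.

\begin{remark}
For $r=1$ and $k=2$, the quantity $T$ of \cite{DH} is the third derivative of $\Phi$, as a function of $u$ and $\Delta^2M$, along the kernel of its Hessian. It is non-zero exactly if $\mu=3$. So $T\ne0$ always holds, as conjectured there.
\end{remark}

By \eqref{eq:torus} and Lemma~\ref{le:order} we can choose $\rho<w_1$ such that $I-S(z_1,u)$ is invertible for $\rho\le|u|\le w_1$, $u\ne w_1$. Consider solutions $(z,f)$ of the system, $f\in W_\rho$, that depend analytically on a parameter and are close to $(z_1,M(z_1,\cdot))$. Apply the implicit function theorem to \eqref{eq:F} along this annulus, with a small disc around $w_1$ removed. This continues $f$, analytically in the parameter, to $|u|<w_1+\varepsilon$ outside the small disc. Inside the small disc $f$ is continued by \eqref{eq:normal}. \emph{Hence the only possible singularities of $f$ in $|u|<w_1+\varepsilon$ are the zeros of odd order of $D$.}

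\subsection{The points $w_1>u_0$}
Here $M(z,\cdot)\in W_\rho$ is analytic at $z_1$. The simple zero of $D$ is $u_+(z)$, which is therefore analytic. Since $\Pi<1$ to the left of it, $X=-\sqrt D$, and
\begin{equation}\label{eq:sqrt}
M(z,u)=g_0(z,u)-\beta_0(z,u)\sqrt{1-u/u_+(z)},\qquad \beta_0(z_1,w_1)>0,
\end{equation}
with $g_0,\beta_0$ analytic. By the transfer theorem \cite[Chapter~VI]{FS},
\begin{equation}\label{eq:Mp}
M_x(z)=u_+(z)^{-p}p^{-3/2}\bigl(c_a(z)+O(1/p)\bigr),\qquad c_a(z_1)>0,
\end{equation}
uniformly for complex $z$ near $z_1$.

\begin{lemma}
We have $(z\partial_z)^2\log u_+(z)<0$ for $0<z<z_0$.
\end{lemma}

\begin{proof}
Put $f_x=M_x\cdot(z\partial_z)^2\log M_x$. This is positive, because $M_x$ is not a monomial. The equation for $M_x$ expresses $\log M_x$ as a convex function of $\log z$ and finitely many $\log M_y$, with partial derivatives $\J_{xy}M_y/M_x$ in the latter. Differentiating twice in $\log z$ gives $f\ge\J f$.

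We know that $(z\partial_z)^2\log u_+\le0$. If equality held at $z_1$, then \eqref{eq:Mp} and Cauchy's estimates would give $f_x=O(M_x)$ at $z_1$. Then $f\in W_{w_1}$, contrary to Lemma~\ref{le:max}(iii).
\end{proof}

As $u_+$ is decreasing, it follows that $u_+'<0$. So $\zeta$ is analytic on $(u_0,\infty)$, with $\zeta'<0$ and $V>0$. Substituting $z=\zeta(w)$ in \eqref{eq:sqrt} and differentiating gives \eqref{eq:G} with $\beta>0$.

\subsection{The point $w_1=u_0$}
Let $\mathcal N$ be the set of solutions $(z,f)\in\mathbb C\times W_\rho$ of the system near $(z_0,M(z_0,\cdot))$. By Lemma~\ref{le:fred}(ii) it is a complex manifold of dimension $1+\dim\ker(I-\J(z_0))$, on which $z$ is a submersion. Its tangent vectors at the base point are the solutions of
\[
\dot f=\J(z_0)\dot f+R_z\dot z .
\]
By Lemma~\ref{le:order} and the Weierstrass preparation theorem,
\[
D(z,u,m(f))=E\cdot(t^3+At+B),\qquad t=u_c-u .
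\]
Here $A,B,u_c$ are analytic functions on $\mathcal N$, with values $0,0,u_0$ at the base point, and $E$ is a unit that is positive there.

\begin{lemma}\label{le:coord}
Both $(z,B)$ and $(A,B)$ are coordinate systems on $\mathcal N$. The tangent vector $h$ with $\dot z=0$ and $\dot B=1$ satisfies $h_xu_0^p\sim cv_ap^{1/2}$ with $c>0$, and all $h_x>0$. For real $z<z_0$ near $z_0$, the point $(z,M(z,\cdot))$ has
\begin{equation}\label{eq:cusp}
A=-3\sigma^2,\qquad B=2\sigma^3,\qquad u_+(z)=u_c+2\sigma,
\end{equation}
where $3\sigma=u_+(z)-u_-(z)$.
\end{lemma}

\begin{proof}
At the base point $X=E^{1/2}t^{3/2}$. For a tangent vector, $\dot f$ is analytic in the disc $|u|<u_0+\varepsilon$ cut along $[u_0,\infty)$. Differentiating \eqref{eq:normal} gives, near $u_0$,
\[
\dot f=\tfrac12\,\mathcal Y_XE^{1/2}\bigl(\dot B\,t^{-3/2}+\dot A\,t^{-1/2}\bigr)+(\text{a power series in }t^{1/2}),
\]
where $\mathcal Y_XE^{1/2}=cv+O(t)$. By the transfer theorem,
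\[
\dot f_xu_0^p=cv_a\dot B\,p^{1/2}+O(p^{-1/2}),
\]
and $\dot f_xu_0^p=O(p^{-3/2})$ if $\dot A=\dot B=0$.

If $\dot z=\dot B=0$, then $\dot f=0$ by Lemma~\ref{le:max}(ii). Next suppose that $\dot A=\dot B=0$ and $\dot z=1$. Then $g=\operatorname{Re}\dot f\in W_{u_0}$ satisfies $g=\J g+R_z$, with $R_z\ge0$ non-zero. This contradicts Lemma~\ref{le:max}(iii). So both $(z,B)$ and $(A,B)$ have injective differentials, and $\dim\mathcal N\le2$.

For real $z<z_0$ near $z_0$, the point $(z,M(z,\cdot))$ lies on $\mathcal N$ by monotone convergence. The function $X$ vanishes at $u_+(z)$ and at $u_-(z)$, and it is analytic at $u_-(z)$. So the cubic has a simple root at $u=u_+(z)$ and a double root at $u=u_-(z)$. It equals $(t-\sigma)^2(t+2\sigma)$, which is \eqref{eq:cusp}.

If $\dim\mathcal N=1$, then $A$ and $B$ are analytic functions of $z$ with $4A^3+27B^2=0$. This forces $\dot A=\dot B=0$, which we have excluded. So $\dim\mathcal N=2$.

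Finally, $h$ is real by uniqueness, $h=\J h$, and its coefficients are eventually positive. Now apply Lemma~\ref{le:max}(i).
\end{proof}

For small complex $\sigma$, the equations $A=-3\sigma^2$ and $B=2\sigma^3$ define an analytic curve in $\mathcal N$. Since $(z,B)$ are coordinates, on this curve
\[
z=z_0-c_0\sigma^2+O(\sigma^3),\qquad w:=u_c+2\sigma=u_0+2\sigma+O(\sigma^2),
\]
with $c_0\ne0$. We have $c_0>0$, because $z<z_0$ for $\sigma>0$. Hence $w$ is a local coordinate on the curve, and $z=\zeta(w)$ is analytic at $u_0$ with $\zeta'(u_0)=0$ and $V(u_0)>0$.

On the curve $X=E^{1/2}(t-\sigma)(w-u)^{1/2}$. So $w$ is the only singularity of $f=M(\zeta(w),\cdot)$ in $|u|<u_0+\varepsilon$, and
\[
\partial_wf=g_1(w,u)+\beta_1(w,u)(w-u)^{-1/2}
\]
with $g_1,\beta_1$ analytic at $(u_0,u_0)$. At $w=u_0$ the derivatives of $A$ and $B$ vanish, so $\partial_wf=0$ identically in $u$. Hence $g_1$ and $\beta_1$ vanish for $w=u_0$, and they are divisible by $\zeta'(w)$. Therefore $\partial_zM=\partial_wf/\zeta'(w)$ is analytic in $w$ and has the same form as $\partial_wf$. One more differentiation gives \eqref{eq:G}.

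It remains to compute $G(u_0,\cdot)$. Write $f=\mathfrak f(z,B)$ on $\mathcal N$, so that $\mathfrak f_B(z_0,0)=h$. Along the curve,
\[
\partial_zM=\mathfrak f_z+\mathfrak f_B\,\frac{6\sigma^2}{dz/d\sigma}=\mathfrak f_z(z_0,0)-\frac{3\sigma}{c_0}\,h+O(\sigma^2).
\]
Thus $G(u_0,\cdot)=3h/(2c_0)$. By Lemma~\ref{le:coord} its coefficients are positive and $\beta(u_0,u_0)>0$. This completes the proof of Proposition~\ref{pr:local}.

\section{Proofs of Theorems \ref{Th1} and \ref{Th2}}

By Proposition~\ref{pr:local}, $M_x^{(\nu-1)}(\zeta(w))$ is analytic at $w=u_0$ with non-zero derivative, and $w-u_0\sim c\sqrt{z_0-z}$. So $M_x^{(\nu-1)}$ has a square root singularity at $z_0$. This gives the stated singular types, and $z_0$ is the radius of convergence of $M(z,w)$ for $w\le u_0$.

The degree of $[z^n]M$ in $u$ is $O(n)$. Hence $\zeta(w)\ge cw^{-C}$ for large $w$, and $\gamma<\infty$. Concavity gives $\zeta(w)\ge cw^{-\gamma}$ for $w\ge u_0$. Since $\pi_{n,s}\zeta(w)^nw^s\le1$ for all these $w$, every monomial of $\Pi$ has $s\le\gamma n$. In the non-linear case \eqref{eq:nonlin} now gives $p\le\gamma n+O(1)$ on the support of $M$. In the linear case every monomial of $M$ comes from a monomial of $P$ and a walk in $\Gamma$, and this walk can be closed at type $1$ by adding bounded labels. This proves Proposition~\ref{pr:zeta}.

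Put $N_x(w)=w^p[u^p]G_a(w,u)$. The transfer theorem applied to \eqref{eq:G} gives
\begin{equation}\label{eq:N}
N_x(w)=(p+1)^{1/\nu}\left(b_a(w)+O\left(\frac1{p+1}\right)\right),\qquad b_a(w)=\frac{\beta_a(w,w)}{\Gamma(1+1/\nu)},
\end{equation}
uniformly in a complex neighbourhood of each $w_1\ge u_0$. We define
\[
H_x=\frac{N_x(u_0)}{b_a(u_0)},\qquad C_a(w)=\frac{d\,b_a(w)\,w\,\zeta(w)^{\nu-1}}{\sqrt{2\pi V(w)}} .
\]
Then $H_x>0$ and $H_x=p^{1/\nu}(1+O(1/p))$. In the linear case the kernel of $I-\J(z_0)$ is one-dimensional, so $H_x$ is the same for all parts of $P$. Since $M$ is algebraic, so are its singular curve and the coefficients of its expansion along this curve. Hence $\zeta,\alpha,V,b_a$ and $C_a$ are algebraic.

Let $(n,p)$ lie in the coset that supports $M_a$. We start from
\begin{equation}\label{eq:cauchy}
n\cdots(n-\nu+1)\,[z^n]M_x=\frac1{2\pi\ii}\oint M_x^{(\nu)}(z)\,z^{\nu-1-n}\,dz .
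\end{equation}
The differential form on the right is invariant under $z\mapsto\omega z$ for $\omega^d=1$. The substitution $z=\zeta(w)$ turns it into
\begin{equation}\label{eq:form}
-N_x(w)\,\zeta(w)^{\nu-1}\,\zeta(w)^{-n}w^{-p}\,dw .
\end{equation}
This is analytic at $u_0$, and $\zeta(w)^{-n}w^{-p}$ has a non-degenerate saddle point at $w_*$. We show that the right side of \eqref{eq:cauchy} equals
\begin{equation}\label{eq:saddle}
\frac{d\,N_x(w_*)\,w_*\,\zeta(w_*)^{\nu-1}}{\sqrt{2\pi nV(w_*)}}\;\zeta(w_*)^{-n}w_*^{-p},
\end{equation}
and that $N_x(w_*)=H_xb_a(w_*)$, both up to the stated relative error. This will prove the two theorems.

\subsection{The range $p\le\varepsilon n$}
By Lemma~\ref{le:fred}(i) and Proposition~\ref{pr:local}, for small $\varepsilon_1>0$ the function $M_x^{(\nu)}$ continues to the disc $|z|\le z_0+\varepsilon_1$ cut along the rays $\omega[z_0,\infty)$. It is $O(\rho^{-p})$ on the boundary circle, for some fixed $\rho>0$. We push the contour onto this circle and $d$ loops around the cuts.

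Let $w_\pm$ be the conjugate solutions of $\zeta(w)=z_0+\varepsilon_1$ near $u_0$, with $\operatorname{Im}w_+>0$. The loop at $z_0$ corresponds to a path from $w_+$ to $w_-$. So the loops contribute
\[
\frac d{2\pi\ii}\int_{w_-}^{w_+}N_x(w)\,\zeta(w)^{\nu-1}\,\zeta(w)^{-n}w^{-p}\,dw .
\]
We integrate along the arc $w=w_*e^{\ii\varphi}$, $|\varphi|\le\arg w_+$, joined to $w_\pm$ by radial segments.

Choose first $\varepsilon_1$ and then $\varepsilon$ small. Since $\zeta(w)=z_0-c(w-u_0)^2+O((w-u_0)^3)$, we have $|\zeta(w)|\ge z_0+\varepsilon_1/2$ on the segments. The segments and the circle thus contribute $O((z_0+\varepsilon_1/2)^{-n}C^p)$. This is exponentially smaller than \eqref{eq:saddle}.

On the arc,
\[
\zeta(w)^{-n}w^{-p}=\zeta(w_*)^{-n}w_*^{-p}\exp\bigl(-\tfrac12nV(w_*)\varphi^2+O(n\varphi^3)\bigr).
\]
By \eqref{eq:N}, the amplitudes $N_x(w)/N_x(w_*)$ are analytic and uniformly bounded in a fixed disc. The Laplace method gives \eqref{eq:saddle} with relative error $O(1/n)$, uniformly in $p$.

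Cauchy's estimates for the error term in \eqref{eq:N} give
\[
\frac{N_x(w_*)}{b_a(w_*)}=H_x\left(1+O\left(\frac{w_*-u_0}{p+1}\right)\right).
\]
Since $w_*-u_0=O(p/n)$, this error is also $O(1/n)$.

\subsection{The range $\varepsilon n\le p\le(\gamma-\varepsilon)n$}\label{sec:bulk}
We integrate over $|z|=z_*$, where $z_*=\zeta(w_*)<z_0$. On a small arc around $z_*$ we use \eqref{eq:form}, with $w=u_+(z)$. As $V>0$, we have $|u_+(z_*e^{\ii\varphi})|\ge w_*(1+c\varphi^2)$ on this arc. So the arc is a path of descent through the saddle point. By the Laplace method it gives, together with its $d-1$ rotations, the value \eqref{eq:saddle} with relative error $O(1/n)$.

For $z$ on the rest of the circle, $I-S(z,u)$ is invertible on $|u|=w_*$ by \eqref{eq:torus}. By \eqref{eq:F}, $M$ is then analytic in both variables near $\{z\}\times\{|u|\le w_*\}$. Compactness gives $M_x^{(\nu)}(z)=O((w_*+\varepsilon_2)^{-p})$ for some $\varepsilon_2>0$, which is negligible. Finally, \eqref{eq:N} gives $N_x(w_*)=H_xb_a(w_*)(1+O(1/n))$.

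\subsection{The range $p>(\gamma-\varepsilon)n$}
Now $w_*$ is large, and we track the constants in Section~\ref{sec:bulk}. Call a quantity \emph{moderate} if it is at most $w_*^C$ in absolute value, with $C$ depending only on $Q$. A non-zero algebraic function of $w_*$ and its reciprocal are moderate. This applies to $\zeta$, $\zeta'$, $V$ and $b_a$. It also applies to the values at $(z_*,w_*)$ of $\Pi_u$ in the linear case, and of $\Phi_{Y_1Y_1}$ and $D_u=-\Phi_u$ in the non-linear case.

On the torus $|z|=z_*$, $|u|=w_*$ we have the following bounds.
\begin{enumerate}
\item The vector $m(M)$ is bounded, even for $|z|\le z_0/2$. In the non-linear case $M$ is moderate by \eqref{eq:nonlin}. Hence $F$ and its derivatives are moderate near the solution.
\item Each entry of $(I-S_{**})^{-1}$ counts walks that extend to first-return walks. So a fixed monomial multiple of it is dominated by $\Pi$, and the entry is moderate.
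\item Keep in \eqref{eq:torus} finitely many monomials that generate $\Lambda$. This gives $|1-\Pi|\ge w_*^{-C}\vartheta^2$, where $\vartheta$ is the angular distance to the special points. By \eqref{eq:block}, $\vartheta^2(I-S)^{-1}$ is moderate.
\end{enumerate}

We use the quantitative implicit function theorem that comes from the contraction principle. Suppose that a holomorphic system is bounded by $\Theta\ge2$ on the polydisc of radius $1/\Theta$ around a solution, and that its inverse Jacobian at this solution is bounded by $\Theta$. Then the implicit function exists, and is bounded by $\Theta^{C}$, on a polydisc of radius $\Theta^{-C}$. The Morse lemma and the division by a simple zero reduce to this statement and to Cauchy's estimates.

It follows that \eqref{eq:simple} or \eqref{eq:sqrt} holds, with moderate bounds, on a polydisc of radius $w_*^{-C_1}$ around $(z_*,w_*)$. Moreover, for each $C_2$ there is $C_3$ such that $M$ continues, with moderate bounds, to distance $w_*^{-C_3}$ from all points of the torus with $\vartheta\ge w_*^{-C_2}$.

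Hence in Section~\ref{sec:bulk} the length of the arc, the constant $c$ and the number $\varepsilon_2$ can be taken at least $w_*^{-C}$. The implied constants in \eqref{eq:N} and in the Laplace method are moderate. As $p\asymp n$, the total relative error is
\[
O\bigl(w_*^C/n+w_*^C\exp(-nw_*^{-C})\bigr).
\]
For a suitable $C'$ this is $O(w_*^{C'}/n)$ whenever $n\ge w_*^{C'}$.

Finally, $\gamma-\alpha(w)$ is a positive algebraic function that tends to $0$, so it is at most $w^{-c}$ for large $w$. Therefore $w_*^{C'}\le(\gamma-p/n)^{-L}$ for some $L$. This completes the proofs of Theorems~\ref{Th1} and~\ref{Th2}.

\section{Proof of Theorem \ref{Th3}}

Write $\zeta(w_*)^{-n}w_*^{-p}=\exp(n\Psi(p/n))$. Then $\Psi'=-\log w_*$ and $\Psi''=-1/V(w_*)<0$, which also gives \eqref{eq:gauss}. So $\Psi(t)+t\log u$ has its unique maximum $-\log\zeta(u)$ at $t=\alpha(\max(u,u_0))$.

Fix $w_2>\max(u,u_0)$ and put $\alpha_2=\alpha(w_2)$. For every $z<\zeta(w_2)$, the terms with $p\ge\alpha_2n$ contribute at most $M_a(z,w_2)z^{-n}(u/w_2)^{\alpha_2n}$ to $[z^n]M_a(z,u)$. For $z$ close to $\zeta(w_2)$ this is exponentially smaller than $\zeta(u)^{-n}$. To the other terms Theorems~\ref{Th1} and~\ref{Th2} apply with error $O(1/n)$.

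For $u<u_0$ we use \eqref{eq:gauss} and dominated convergence. For $u=u_0$ the terms with $p\asymp\sqrt n$ are asymptotic to a constant times
\[
z_0^{-n}\,n^{-\nu-1/2}\,p^{1/\nu}\exp\bigl(-p^2/(2V(u_0)n)\bigr),
\]
and they form a Riemann sum. For $u>u_0$ the terms with $p=\alpha(u)n+t\sqrt n$ are asymptotic to a constant times
\[
\zeta(u)^{-n}\,n^{-\nu-1/2+1/\nu}\exp\bigl(-t^2/(2V(u))\bigr).
\]
In both cases the strict concavity of $\Psi$ controls the tails. Summation gives the exponents and the limit laws.

\section{Examples}

\begin{example}
For \eqref{eq:quad} we have $d=2$ and $\gamma=1$. Stirling's formula applied to \eqref{eq:quadcoef} gives \eqref{eq:Th2} with $L=1$, $u_0=\sqrt3/4$, $z_0=1/\sqrt{12}$, and
\begin{gather*}
\zeta(w)=\frac{4w}{16w^2+3},\qquad \alpha(w)=\frac{16w^2-3}{16w^2+3},\qquad V=1-\alpha^2,\\
H_p=\frac{\sqrt\pi\,(p+1)}{4^{p+1}}\binom{2p+2}{p+1},\qquad C(w)=\frac{2\sqrt2}{\pi w(1+\alpha)\sqrt{1-\alpha^2}} .
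\end{gather*}
\end{example}

\begin{example}[Proof of Proposition~\ref{pr:sharp}]
Let $K\ge4$ be even with $2/K<\delta$, and consider
\[
M=z\bigl((u^K+u^{K-2})(1+M+M^2)+\Delta M\bigr).
\]
This equation is admissible, and $\gamma=K$. We have $d=1$, because $S$ contains the monomials $zu^K$, $zu^{K-2}$ and $z/u$.

The solution counts plane unary--binary trees whose nodes carry a charge $K$, $K-2$ or $-1$. The charge $-1$ is allowed only at unary nodes, and every subtree must have non-negative total charge. Let $a_j=[z^nu^{Kn-j}]M$. A tree with $i$ nodes of charge $K-2$ and $t$ nodes of charge $-1$ has $j=2i+(K+1)t$.

Let $T_n$ be the number of unary--binary trees with $n$ nodes, and let $j=2i+1\le n/2$. Trees with $t=0$ show that $a_{j\pm1}\ge T_n\binom ni$. Trees counted by $a_j$ have $t$ odd, and there are at most $T_nn^t$ ways to choose the shape together with the nodes of charge $-1$. Since $\binom n{l-1}\le\frac jn\binom nl$ for $l\le i$, we get
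\[
a_j\le T_n\sum_{t\text{ odd}}n^t\binom n{(j-(K+1)t)/2}\le T_n\binom ni\sum_{t\ge1}\Bigl(n\,(j/n)^{K/2}\Bigr)^t .
\]
Choose $j$ odd with $n^{1-\delta}+1\le j=o(n^{1-2/K})$ and $j\to\infty$. Then $a_j^2=o(a_{j-1}a_{j+1})$.

On the other hand, let $m_j$ be the main term of \eqref{eq:Th2} at $p=Kn-j$. The factor $\exp(n\Psi(p/n))$ is log-concave in $p$. The ratios of consecutive values of $H_p$ tend to $1$. So do those of $C(w_*)$, which is an algebraic function of $j/n$. Hence $m_j^2\ge(1-o(1))\,m_{j-1}m_{j+1}$. So the ratios $a_l/m_l$ for $l=j-1,j,j+1$ cannot all tend to $1$.
\end{example}

\end{document}
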